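\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Short semiprime Egyptian fractions]
{Short sums of distinct semiprime unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that every natural number is a sum of distinct unit fractions with
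semiprime denominators, and Tang extended this to all positive rationals with
squarefree denominator. We estimate the least number $\ell(t)$ of terms needed to
represent $t$. Let $\kappa(m)$ be the number of terms after which the series
$\frac16+\frac1{10}+\frac1{14}+\cdots$ first reaches $m$. For large integers $m$ we
show that $\ell(m)-\kappa(m)$ has exact order $\kappa(m)/\sqrt m$. For
$0<a/b\le1$ with $b$ squarefree we prove
\[
\ell(a/b)\ll_\eps\frac{\log b}{\log\log b}+\Bigl(\log\frac ba\Bigr)^{3/2+\eps}.
\]
The first term is best possible, and it dominates once
$a/b\ge\exp(-(\log b)^\gamma)$ for a fixed $\gamma<\frac23$. For denominators with
exactly $k\ge3$ distinct prime factors we obtain the optimal bound
$O_k(\log b/\log\log b)$ for every numerator. Whether the second term can also be
removed for $k=2$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Egyptian fractions with semiprime denominators}
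By a \emph{semiprime} we mean a product of two distinct primes. A sum of
reciprocals of semiprimes has squarefree denominator, and Erd\H{o}s and Graham
\cite{EG} asked whether every positive rational with squarefree denominator is such
a sum, with distinct terms. This is Problem \#306 of \cite{Bloom306}. Butler,
Erd\H{o}s and Graham \cite{BEG} represented the natural numbers using three prime
factors in place of two. Li \cite{Li1} did the same with semiprimes, covered the
rationals above a threshold of at most $\frac15$, and settled the rational problem
for three or more prime factors. The original question has since been answered.

\begin{theorem}[Tang \cite{Tang}; a second proof is in Li \cite{Li2}]\label{thm:known}
Every positive rational with squarefree denominator is a sum of reciprocals of
distinct semiprimes.
\end{theorem}

Write $\ell(t)$ for the least number of terms in such a representation of $t$. There
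are two evident lower bounds. The first comes from the size of $t$. If
$n_1<n_2<\cdots$ are the semiprimes, then
\[
\ell(t)\ \ge\ \kappa(t):=\min\Bigl\{k:\ \sum_{i\le k}\frac1{n_i}\ge t\Bigr\},
\]
and $\kappa(t)=\exp\exp(\sqrt{2t}+O(1))$ for $t\ge1$. The second comes from the
denominator. If $t=a/b$ in lowest terms, each of the $\omega(b)$ prime factors of $b$
must occur in some term, so
\begin{equation}\label{eq:lower}
\ell(a/b)\ \ge\ \tfrac12\,\omega(b).
\end{equation}
For primorials $b$ the right side is $(\frac12+o(1))\log b/\log\log b$.

\subsection{Main results}
We show that these bounds are close to the truth. Put
$\lambda(b)=\log b/\log\log b$ for $b\ge3$, and $\lambda(1)=\lambda(2)=1$. Our first
result is a sharp form of the main theorem of \cite{Li1}.

\begin{theorem}[natural numbers]\label{thm:int}
There are absolute constants $c_1,c_2>0$ such that, for all large integers $m$,
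\[
\Bigl(1+\frac{c_1}{\sqrt m}\Bigr)\kappa(m)\ \le\ \ell(m)\ \le\
\Bigl(1+\frac{c_2}{\sqrt m}\Bigr)\kappa(m).
\]
More generally, every rational $t\ge1$ with squarefree denominator $b$ satisfies
\[
0\ \le\ \ell(t)-\kappa(t)\ \ll\ \frac{\kappa(t)}{\sqrt t}+\lambda(b).
\]
\end{theorem}

The upper bounds are deduced from the next theorem, whose proof takes up most of the
paper.

\begin{theorem}[proper fractions]\label{thm:rat}
Let $b$ be squarefree and $1\le a\le b$. For every $\eps>0$,
\[
\ell(a/b)\ \ll_\eps\ \lambda(b)+\bigl(\log(b/a)\bigr)^{3/2+\eps}.
\]
In particular $\ell(a/b)\ll_\eps(\log 2b)^{3/2+\eps}$ for all $a$, and for fixed
$0<\gamma<\frac23$,
\[
\ell(a/b)\ \ll_\gamma\ \lambda(b)
\qquad\text{whenever}\qquad a/b\ge\exp\bigl(-(\log b)^\gamma\bigr).
\]
\end{theorem}

The last bound applies to every squarefree $b$ and to all but a proportion
$\exp(-(\log b)^\gamma)$ of the numerators. By \eqref{eq:lower} it gives the exact
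order of $\ell(a/b)$ in this range when $b$ is a primorial and $a$ is coprime to $b$.

With more prime factors, no numerator has to be excluded. Define $\ell_k(t)$ like
$\ell(t)$, using products of $k$ distinct primes.

\begin{theorem}[$\omega\ge3$]\label{thm:k}
Let $k\ge3$, let $b$ be squarefree and let $1\le a\le b$. Then
$\ell_k(a/b)\ll_k\lambda(b)$.
\end{theorem}

This too is best possible, since $\ell_k(a/b)\ge\omega(b)/k$ for reduced fractions.

\subsection{Where the earlier arguments stop, and the new ingredients}

\paragraph{The earlier constructions are long.}
The induction of \cite{Li1} reaches $m$ only when the available semiprimes have
reciprocal sum at least $\frac65m$. It therefore gives
$\ell(m)\le\exp\exp(\sqrt{12m/5}+O(1))$, which exceeds every fixed power of
$\kappa(m)$. In the Fourier construction of \cite{Li2}, every denominator exceeds
the eighth power of the largest prime factor of $b$. For prime $b$ and $a/b\gg1$ it
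uses $\gg b^8$ terms.

\paragraph{Clearing the denominator.}
To remove a prime $r$ from a denominator, one must write a given class modulo $r$
as a sum of inverses of other primes. We would like to use $O(\log r/\log\log r)$
primes of size $(\log r)^{O(1)}$. We cannot do so for every $r$, but an averaging
argument does it for a positive proportion of them. We then exchange the whole of
$b$ for a bounded number of these good primes (Section~\ref{sec:clear}).

\paragraph{A block made from few small terms.}
After clearing, the remainder is an unpredictable multiple of $1/D$ for a certain
$D$. We absorb it with a set of $(\log X)^{3/2+\eps}$ semiprimes, all exceeding $X$,
whose reciprocal subset sums contain a long block of consecutive multiples of $1/D$.
We add terms for as long as the set of subset sums keeps growing, and apply Fourier
analysis only when growth stops (Section~\ref{sec:block}).

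\paragraph{Rigidity.}
The Fourier step must identify the integers $\xi$ for which $\xi/(qr)$ is within
$\delta$ of an integer for most of our terms $qr$, where $q\asymp y$ and $r\asymp X$.
When $\delta$ is a small multiple of $1/y$, this can be done with the
no-wrap-around argument of \cite{Li2}. By counting lattice points on lines, we allow
$\delta$ to be almost as large as $y^{-1/2}$ (Section~\ref{sec:rigid}). This is the
source of the exponent $\frac32$.

\subsection{Scope and inputs}
All results are unconditional and use no computation. We do not assume
Theorem~\ref{thm:known}, so we also obtain a new proof of it. Besides the prime
number theorem and the estimates of Chebyshev, Mertens and Landau \cite{MV}, we
quote only the classical results in Fact~\ref{fact:classical}. For very small
numerators we do not claim that Theorem~\ref{thm:rat} is sharp; see
Section~\ref{sec:open}.

\subsection{Relation to other work}
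Watanabe \cite{Wat} gave a computer-assisted proof that $\ell(1)=47$, whereas
$\kappa(1)=38$. Our lower bound for $\ell(m)$ rests on the observation, also used
there, that no prime can occur in exactly one term. For unrestricted denominators,
Erd\H{o}s \cite{Er50} showed that $O(\log b/\log\log b)$ terms suffice. The optimal
bound $O(\log\log b)$ was recently obtained by OpenAI \cite{OAI}; see the exposition
by Bloom and van Doorn \cite{BvD}. By \eqref{eq:lower}, no such bound holds for
semiprimes.

Several of our tools have been used before. Blocks of consecutive subset sums are
central to \cite{BEG,Li1}, and the lift in Section~\ref{sec:k} is from \cite{Li1}.
Comparing a frequency with one small integer, prime by prime, is the plan of
\cite{Tang} (as described in \cite{Li2}) and of \cite{Li2}, whose word
\emph{coherent} we borrow. The collision count in Lemma~\ref{lem:coll} is the
standard argument for the existence of good Goppa codes \cite[Ch.~12]{MS}. A version
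of it is \cite[Lemma~5]{BvD}, where exceptional primes are likewise avoided by
passing to a bounded number of good ones. Growing a set of subset sums until all
remaining elements are almost periods goes back to Erd\H{o}s and Heilbronn
\cite{EH} and was developed by Conlon, Fox and Pham \cite{CFP}.
Lemma~\ref{lem:words} is a counting argument of the kind used for Chinese remainder
codes \cite{GRS}, and the divisor count in Lemma~\ref{lem:small}(ii) is of the kind
used in \cite{Martin,Li2}.

\section{Notation and the reduction \texorpdfstring{$(\star)$}{(*)}}\label{sec:prelim}

The letters $p,q,r$ denote primes, $\bar q$ is the inverse of $q$ to the modulus at
hand, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. We regard a semiprime
$pq$ as an \emph{edge} joining $p$ to $q$. For a finite set $E$ of positive integers,
put
\[
\sigma(E)=\sum_{n\in E}\frac1n,\qquad P(E)=\{\sigma(E'):E'\subseteq E\}.
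\]
If $z$ is a rational with squarefree denominator, let $\res_p(z)$ be the class of
$pz$ modulo $p$. This is additive in $z$, and it vanishes exactly when $p$ does not
divide the denominator of $z$. So for squarefree $D$,
\begin{equation}\label{eq:star}
z\in\tfrac1D\Z\quad\Longleftrightarrow\quad \res_p(z)=0\ \text{ for every }p\nmid D.
\tag{$\star$}
\end{equation}
Subtracting $1/(pq)$ from $z$ subtracts $\bar q$ from $\res_p(z)$ and $\bar p$ from
$\res_q(z)$. It changes no other residue.

\begin{fact}[classical inputs]\label{fact:classical}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item (Kneser; see \cite[Ch.~5]{TV}.) If $A_1,\dots,A_j$ are nonempty subsets of a
finite abelian group and $\Gamma$ is the stabiliser of their sum, then
$|A_1+\dots+A_j|\ge\sum_i|A_i|-(j-1)|\Gamma|$. In particular (Cauchy--Davenport),
in $\Z/p\Z$ the sum has at least $\min\{p,\sum_i|A_i|-j+1\}$ elements.
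\item (Brun--Titchmarsh; see \cite[Ch.~3]{MV}.) For $x\ge2d$, a reduced class modulo
$d$ contains at most $2x/(\varphi(d)\log(x/d))$ primes up to $x$.
\item (Hoheisel \cite{Hoh}.) There is $\vartheta<1$ such that consecutive primes
$p<p'$ satisfy $p'-p\ll p^\vartheta$.
\end{enumerate}
\end{fact}

The \emph{collision probability} of a random variable is the probability that two
independent copies are equal. By Cauchy--Schwarz it is at least the reciprocal of
the number of values taken.

\begin{lemma}[collisions on average]\label{lem:coll}
Let $W\ge2$, and let $\cF$ be a nonempty family of sets $S$ of primes not exceeding
$W$, each with $\sigma(S)\le1$ and $\prod_{q\in S}q\le Z$. For $r>W$ put
$A(r)=\{\sum_{q\in S}\bar q\bmod r:S\in\cF\}$. Then for every finite set $\cR$ of
primes exceeding $W$,
\[
\sum_{r\in\cR}\frac1{|A(r)|}\ \le\ \frac{|\cR|}{|\cF|}+\frac{2\log Z}{\log W}.
\]
\end{lemma}

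\begin{proof}
Choose $S,S'\in\cF$ independently and uniformly. The left side is at most the
expected number of $r\in\cR$ dividing the numerator of $\sigma(S)-\sigma(S')$. We
have $S=S'$ with probability $1/|\cF|$. Otherwise the numerator is nonzero, as
one sees from the residue at a prime lying in just one of the sets, and its absolute
value is at most $Z^2$. It then has at most $2\log Z/\log W$ prime factors above $W$.
\end{proof}

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
symbol & meaning & defined\\
\midrule
$L$ & upper bound for the logarithm of the denominator & \S\ref{sec:skeleton}\\
$X,\Lambda,y$ & $\Lambda=\log X$ and $y=\Lambda^{1+\eps}$ & Lemma~\ref{lem:block}\\
$T$ & a bounded set of forbidden primes & \S\ref{sec:skeleton}\\
$H,D$ & a set of primes in $(X,2X]$; their product & Lemma~\ref{lem:block}\\
$U,N,Q$ & the primes in $(y,2y]$; their number; their product & \S\ref{sec:block}\\
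$w$ & the tolerance $y^{1/2-2\eps}$ & \S\ref{sec:block}\\
\bottomrule
\end{tabular}
\caption{The main parameters.}
\end{table}

\section{The skeleton of the proof}\label{sec:skeleton}

All our upper bounds follow from one proposition. The set $T$ in it is needed only
for Theorem~\ref{thm:k}.

\begin{proposition}\label{prop:engine}
Fix $\frac12<\gamma<\frac23$ and $K\ge0$, and let $L$ be sufficiently large. Let $t$
be a rational with $\exp(-L^\gamma)\le t\le1$ and squarefree denominator $b\le e^L$.
Let $T$ be a set of at most $K$ primes, all exceeding $L^4$ and none dividing $b$.
Then $t=\sigma(E)$ for a set $E$ of $O_{\gamma,K}(L/\log L)$ semiprimes with no prime
factor in $T$.
\end{proposition}

The proof combines three lemmas. The first is proved in Sections~\ref{sec:block}
and~\ref{sec:rigid}.

\begin{lemma}[block]\label{lem:block}
Fix $0<\eps<\frac1{20}$ and $K\ge0$. Let $X$ be sufficiently large, put
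$\Lambda=\log X$ and $y=\Lambda^{1+\eps}$, and let $T$ be a set of at most $K$
primes. There are a set $E_0$ of semiprimes $qr$ with $y<q\le2y$, $X<r\le2X$ and
$r\notin T$, a set $H$ of primes in $(X,2X]\setminus T$ with product $D$, and a
number $c\in P(E_0)$, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item both $|E_0|$ and $\log\lcm(E_0)$ are at most $\Lambda^{3/2+7\eps}$;
\item $c+z\in P(E_0)$ for every $z\in\frac1D\Z$ with $0\le z\le1/(Xy)$;
\item for every prime $q\in(\Lambda^2,\Lambda^7]$, every class modulo $q$ is a sum of
inverses of $O_\eps(1)$ distinct elements of $H$.
\end{enumerate}
\end{lemma}

Given $\gamma$ and $L$, we fix $0<\eps<\frac1{20}$ with $\gamma(\frac32+7\eps)<1$ and
apply Lemma~\ref{lem:block} with $X=\exp(2L^\gamma)$. For large $L$ we then have
\begin{equation}\label{eq:params}
y\le\Lambda^{3/2+7\eps}\le L/\log L,\qquad \Lambda^2<L^3<2L^3\le\Lambda^7 .
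\end{equation}
The second lemma, proved in Section~\ref{sec:clear}, moves any denominator into $D$
while hardly changing the size of the number.

\begin{lemma}[clearing]\label{lem:clear}
With these parameters, and $T$ as in Proposition~\ref{prop:engine}, let $z$ be a
rational whose denominator is squarefree, at most $e^{3L}$, and has no prime factor
in $T$. There is a set $E_1$ of $O(L/\log L)$ semiprimes with no prime factor in $T$
such that
\[
z-\sigma(E_1)\in\tfrac1D\Z,\qquad \sigma(E_1)\le\frac1{2XL}.
\]
Each element of $E_1$ has a prime factor above $X^2$, or has both prime factors
above $L^3$.
\end{lemma}

The third lemma adjusts the size of the target.

\begin{lemma}[greedy approximation]\label{lem:greedy}
Fix a primorial $F\ge2$ and $K\ge0$. Let $T$ be a set of at most $K$ primes, and
suppose that $Z$ and the elements of $T$ are sufficiently large. For each
$\rho\in[0,1]$ there is a set $A$ of primes below $2Z$, none dividing $F$ or lying in
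$T$, with $\prod_{p\in A}p\le Z^{O(1)}$ and
\[
0\ \le\ \rho-\sum_{p\in A}\frac1{Fp}\ <\ \frac1{F\max(A\cup\{Z\})}.
\]
In particular $|A|\ll\log Z$.
\end{lemma}

\begin{proof}
Let $a_1<a_2<\cdots$ be the primes that neither divide $F$ nor lie in $T$. By
Fact~\ref{fact:classical}(iii), $a_{i+1}-a_i\ll a_i^\vartheta$. Since the elements of
$T$ are large, this and Bertrand's postulate give $a_{i+1}<2a_i$ for all $i$. Run
through the $a_i$, ending with the first one that is at least $Z$, and subtract
$1/(Fa_i)$ from the remainder whenever the result is nonnegative. Let $A$ be the set
of primes accepted in this way.

As $\sum1/p$ diverges, some $a_i$ with $i=O(1)$ is rejected. From then on the
remainder after step $i$ is less than $1/(Fa_i)$, by induction and $a_{i+1}<2a_i$.
This gives the displayed inequality. If a later $a_i$ is accepted, the remainder
falls below $1/(Fa_{i-1})-1/(Fa_i)\ll a_i^{\vartheta-2}$, so the next accepted prime
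is $\gg a_i^{2-\vartheta}$. Apart from boundedly many initial terms, the logarithms
of the accepted primes therefore grow geometrically, and their sum is $O(\log Z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:engine}, assuming
Lemmas~\ref{lem:block} and~\ref{lem:clear}]
Put $\tau=1/(Xy)$. Since $t\ge X^{-1/2}$ and $0\le c\le L/X$, the number
$\rho=t-c-\tau/2$ lies in $[0,1]$. Apply Lemma~\ref{lem:greedy} to it with $F=2$ and
$Z=Xy$, and let $E_2=\{2p:p\in A\}$. Then $|E_2|\ll L^\gamma$ and
\[
z:=t-c-\sigma(E_2)\in[\tau/2,\tau].
\]
The denominator of $z$ is squarefree, has no prime factor in $T$, and is at most
$b\cdot\lcm(E_0)\cdot X^{O(1)}\le e^{3L}$. Take $E_1$ from Lemma~\ref{lem:clear}. By
\eqref{eq:params} we have $\sigma(E_1)\le\tau/2$, so $z-\sigma(E_1)$ is a multiple of
$1/D$ in $[0,\tau]$. Lemma~\ref{lem:block}(b) gives $E_0'\subseteq E_0$ with
$\sigma(E_0')=c+z-\sigma(E_1)$, that is,
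\[
t=\sigma(E_0')+\sigma(E_1)+\sigma(E_2).
\]
The elements of $E_0$ are odd and those of $E_2$ are even. Each of them has a prime
factor at most $2L$ and none above $X^2$, so none lies in $E_1$. The three sets are
thus disjoint, and together they have $O(L/\log L)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Given $\eps>0$, choose $\gamma\in(\frac12,\frac23)$ with $1/\gamma\le\frac32+\eps$.
Apply Proposition~\ref{prop:engine} with $T=\varnothing$ and
$L=\max\{\log b,(\log(b/a))^{1/\gamma},L_0\}$, where $L_0$ is a large constant.
This proves the first bound, and the other two follow from it.
\end{proof}

\section{The clearing step}\label{sec:clear}

\subsection{Good primes}
Put $W=e^{8L}$ and $k=\lceil16L/\log L\rceil$. Let $V$ be a set of at least $L^{5/2}$
primes in $(L^3,2L^3]$. Call a prime $r\in(W,W^2]$ \emph{good} if every class modulo
$r$ is a sum of inverses of at most $100k$ distinct elements of $V$. Averaging over
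this long range, rather than a dyadic one, avoids the loss of a factor $\log W$ in
the next lemma.

\begin{lemma}\label{lem:good}
For large $L$, the sum of the reciprocals of the good primes is at least $\frac13$.
\end{lemma}

\begin{proof}
Split $V$ into parts $V_1,\dots,V_{100}$ of nearly equal size, and let $\cF_j$
consist of the $k$-element subsets of $V_j$. Then
$|\cF_j|\ge(|V_j|/k)^k\ge L^k\ge W^2$. Apply Lemma~\ref{lem:coll} with
$Z=(2L^3)^k=e^{(48+o(1))L}$. The resulting sets $A_j(r)$ satisfy
\[
\sum_{W<r\le W^2}\frac1{|A_j(r)|}\le12+o(1)\le13\qquad(1\le j\le100).
\]
If $r$ is not good, Cauchy--Davenport gives $\sum_j|A_j(r)|\le r+99\le2r$, and hence
$\sum_j1/|A_j(r)|\ge100^2/(2r)$. So the primes that are not good have reciprocal sum
at most $2\cdot1300/100^2=0.26$. The sum over all primes in $(W,W^2]$ is
$\log2+o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clear}}
We subtract reciprocals of edges from $z$ in four steps.

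\emph{Step 1 (the smallest primes).} Choose $\lceil L^{1/4}\rceil$ primes in
$(X^2,2X^2]\setminus T$. For each $p\le L^{1/4}$, the subset sums of their inverses
cover $\Z/p\Z$, by Cauchy--Davenport. Join $p$ to a subset that cancels $\res_p(z)$.
This takes $O(L^{1/2})$ edges. It leaves a number $z_1$ whose denominator $b_1$ has
no prime factor up to $L^{1/4}$ and none in $T$. Since $\gamma+\frac14<1$, we have
$b_1\le e^{4L}=W^{1/2}$. Hence
\[
\omega(b_1)\le\frac{16L}{\log L},\qquad
\sum_{p\mid b_1}\frac1p\le\sum_{L^{1/4}<p\le L}\frac1p+\frac{\omega(b_1)}L\ll1,
\]
and so $\varphi(b_1)\gg b_1$. If $b_1=1$, skip the remaining steps.

\emph{Step 2 (from $b_1$ to good primes).} Let $V$ be the set of primes in
$(L^3,2L^3]$ not dividing $b_1$, so that $|V|\ge L^{5/2}$. By Brun--Titchmarsh and
partial summation, the primes of $(W,W^2]$ in any one class modulo $b_1$ have
reciprocal sum $O(1/\varphi(b_1))$. Call a class \emph{heavy} if it contains at least
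$W^{1/4}$ good primes outside $T$. The good primes in the other classes have
reciprocal sum at most $(b_1W^{1/4}+K)/W=o(1)$. By Lemma~\ref{lem:good} there are
therefore at least $c_3b_1$ heavy classes, where $c_3>0$ is absolute. They are
reduced classes; let $A\subseteq\Z/b_1\Z$ be the set of their inverses.

Put $j=\lceil2/c_3\rceil$. If the $j$-fold sumset of $A$ were not the whole group,
its stabiliser would be a proper subgroup, of order at most
$b_1L^{-1/4}\le c_3b_1/2$. Kneser's theorem would then give the sumset at least
$jc_3b_1/2\ge b_1$ elements, a contradiction. By the Chinese remainder theorem there
are thus good primes $r_1,\dots,r_j\notin T$ with
\[
\bar r_1+\dots+\bar r_j\equiv\res_p(z_1)\pmod p\qquad\text{for every }p\mid b_1 .
\]
They can be taken distinct, because their classes are heavy. Use all the edges
$pr_i$ with $p\mid b_1$ and $1\le i\le j$. The denominator now divides
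$r_1\cdots r_j$.

\emph{Step 3 (from good primes to $V$).} Cancel the residue at each $r_i$ by joining
$r_i$ to at most $100k$ primes of $V$. The denominator is now a product of
$O(L/\log L)$ primes of $V$.

\emph{Step 4 (from $V$ to $H$).} By \eqref{eq:params} and Lemma~\ref{lem:block}(c),
the residue at each of these primes can be cancelled by joining it to $O(1)$ primes
of $H$. By \eqref{eq:star}, what remains lies in $\frac1D\Z$.

Let $E_1$ be the set of edges used. The larger prime of an edge lies in $(X^2,2X^2]$
in Step~1, exceeds $W$ in Steps~2 and~3, and is at most $2X$ in Step~4. The smaller
prime divides $b_1$ in Step~2 but not in Step~3. So no edge is used twice. No prime
of $T$ occurs, and each step uses $O(L/\log L)$ edges. The edges of Steps~1--3 have a
prime factor above $X^2$, and those of Step~4 are of the form $qr$ with $q>L^3$ and
$r>X$. Therefore
\[
\sigma(E_1)\ll\frac L{X^2}+\frac1{L^2X}=o\Bigl(\frac1{XL}\Bigr),
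\]
which completes the proof. \qed

\section{The block}\label{sec:block}

In this section and the next, $\eps$ and $K$ are fixed and $X\to\infty$. Let $U$ be
the set of primes in $(y,2y]$, and put
\[
N=|U|\sim\frac y{\log y},\qquad Q=\prod_{q\in U}q\le e^{2y},\qquad w=y^{1/2-2\eps}.
\]

\subsection{The rigidity statement}

\begin{definition}
A \emph{point} is a pair $(r,\alpha)$, where $r\in(X,2X]$ is prime and $\alpha$ is an
integer with $0\le\alpha<r$. Let $\beta\in\Z/Q\Z$. The point \emph{fits $\beta$ at}
$q\in U$ if
\begin{equation}\label{eq:fit}
\beta\equiv\alpha+rs\pmod q\qquad\text{for some integer $s$ with }|s|\le w .
\end{equation}
It \emph{fits} $\beta$ if this holds for at least $\frac9{10}N$ primes $q\in U$. The
prime $r$ \emph{accepts} $\beta$ if some point $(r,\alpha)$ fits $\beta$. Finally,
$\beta$ is \emph{coherent}, with \emph{label} $f\in\Z$, if $|f|\le4wX$ and
$\beta\equiv f\pmod q$ for at least $\frac34N$ primes $q\in U$.
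\end{definition}

\begin{proposition}[rigidity]\label{prop:rigid}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item If $\beta$ is not coherent, it is accepted by at most $Xe^{-\sqrt y}$ primes.
\item All but at most $X^{1-\eps}$ primes $r\in(X,2X]$ have the following property:
whenever $(r,\alpha)$ fits a coherent $\beta$ with label $f$, one has
$\alpha\equiv f\pmod r$.
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{sec:rigid}. The rest of the present section deduces
Lemma~\ref{lem:block} from it.

\subsection{Choosing the large primes}
Fix disjoint sets $U_1,U_2\subseteq U$, each of $\lceil2\Lambda\rceil=o(N)$ primes.
Let $A_i(r)$ be the set of subset sums of the inverses of the elements of $U_i$
modulo $r$. Since $U_i$ has at least $X$ subsets, Lemma~\ref{lem:coll} gives
\[
\sum_{X<r\le2X}\frac1{|A_i(r)|}\ll\log y .
\]
So $|A_i(r)|<r/\Lambda^2$ for only $O(X\Lambda^{-2}\log y)=o(X/\Lambda)$ of these
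primes. Let $\cR$ be the set of primes in $(X,2X]\setminus T$ that have the property
in Proposition~\ref{prop:rigid}(ii) and satisfy
\begin{equation}\label{eq:weak}
|A_1(r)|,\ |A_2(r)|\ \ge\ r/\Lambda^2 .
\end{equation}
Then $|\cR|\sim X/\Lambda$. Put $g=\lceil y^{1/2+4\eps}\rceil$ and
$h=\lceil y^\eps\rceil$.

\begin{lemma}\label{lem:hubs}
There are $gh$ distinct primes in $\cR$, called \emph{hubs} and divided into $g$
\emph{teams} of size $h$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item every $\beta$ accepted by at least half of the hubs is coherent;
\item every team has the property required of $H$ in Lemma~\ref{lem:block}\textup{(c)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the hubs independently and uniformly from $\cR$. They are distinct with
probability $1-o(1)$. By Proposition~\ref{prop:rigid}(i), the probability that (i)
fails is at most
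\[
Q\cdot2^{gh}\bigl(2\Lambda e^{-\sqrt y}\bigr)^{gh/2}
\le\exp\bigl(2y-\tfrac13gh\sqrt y\bigr)=o(1).
\]

For (ii), fix a team and a prime $q\in(\Lambda^2,\Lambda^7]$. By Brun--Titchmarsh, a
hub lies in any given class modulo $q$ with probability at most $5/q$. Put
$a=\lceil y^{\eps/3}\rceil$ and $j=\lceil21/\eps\rceil$, so that $a^j\ge q$. Within
the team, fix in advance at least $y^{\eps/2}$ disjoint arrays of hubs, each with $j$
rows of length $a$.

In one array, pick an entry uniformly from each row and add the inverses modulo $q$.
Two independent picks select the same positions with probability $a^{-j}\le1/q$. If
they do not, some position occurs in only one of them. Conditioning on all the other
hubs shows that the two sums then agree with probability at most $5/q$. So the
collision probability of the sum has expectation at most $6/q$ over the choice of
hubs. By Markov's inequality, with probability at least $\frac12$ the array produces
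at least $q/12$ distinct sums.

The arrays are independent, so the probability that fewer than $13$ of them do this
is at most $\exp(-c_4y^{\eps/2})$ for some $c_4>0$. A union bound over the $g$ teams
and at most $\Lambda^7$ primes $q$ shows that, with probability $1-o(1)$, there are
always $13$ such arrays. By Cauchy--Davenport the sum of the corresponding $13$ sets
is $\Z/q\Z$. This gives (ii), with $13j$ summands.
\end{proof}

Let $E_0$ be the set of all edges between $U$ and the hubs, and put $M=\lcm(E_0)$.
Both $|E_0|=ghN$ and $\log M\le2y+gh\log2X$ are $O(y^{3/2+5\eps})$. Since
$(1+\eps)(\frac32+5\eps)<\frac32+7\eps$, Lemma~\ref{lem:block}(a) follows. Also
$\sigma(E_0)<\frac14$, so we may view $P(E_0)$ as a subset of the cyclic group
$G=\frac1M\Z/\Z$.

\subsection{Growing two sets of subset sums}
Put
\[
\delta=\frac w{4y},\qquad \eta=\frac\delta{10^5h},\qquad\text{so that}\qquad
\frac1\eta\ll y^{1/2+3\eps}.
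\]
For $i=1,2$, let $E^{(i)}$ initially consist of the edges between $U_i$ and the hubs.
The residue of a subset sum at a hub depends only on the edges at that hub. Hence
\eqref{eq:weak} gives
\[
|P(E^{(i)})|\ \ge\ \frac MQ\,\Lambda^{-2gh}\ \ge\ Me^{-3y}.
\]
As long as some edge of $E_0\setminus(E^{(1)}\cup E^{(2)})$ would multiply
$|P(E^{(1)})|$ by at least $1+\eta$, add such an edge to $E^{(1)}$. Then do the same
for $E^{(2)}$. Since $|G|=M$, each process adds at most $4y/\eta$ edges.

Write $B_i=P(E^{(i)})$ for the final sets, and call the edges in neither $E^{(i)}$
\emph{spare}. The sets $E^{(1)}$ and $E^{(2)}$ are disjoint, so
$B_1+B_2\subseteq P(E_0)$. For every spare edge $n$ we have
\begin{equation}\label{eq:stall}
\bigl|(B_i+\tfrac1n)\setminus B_i\bigr|<\eta|B_i|\qquad(i=1,2).
\end{equation}

Call a hub \emph{fresh} if at least $\frac{19}{20}N$ of its edges are spare. Any other
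hub meets at least $N/20-|U_1|-|U_2|\ge N/40$ of the added edges. The number of such
hubs is therefore at most
\[
\frac{320y}{\eta N}\ll y^{1/2+3\eps}\log y=o(g).
\]
So at least three quarters of the hubs are fresh, and some team consists entirely of
fresh hubs. Let $H$ be such a team and $D$ its product. Lemma~\ref{lem:block}(c)
holds by Lemma~\ref{lem:hubs}(ii), and only (b) remains.

\subsection{Small multiples of \texorpdfstring{$1/D$}{1/D} are almost periods}

\begin{lemma}\label{lem:periods}
Let $B$ be $B_1$ or $B_2$. If $z\in\frac1D\Z$ and $0\le z\le4/(Xy)$, then
$|(B+z)\setminus B|\le|B|/50$.
\end{lemma}

\begin{proof}
Let $\xi\in\Z/M\Z$ be random, taking each value with probability
$|\sum_{x\in B}e^{2\pi i\xi x}|^2/(M|B|)$. By orthogonality these probabilities sum to
$1$, and for all $z\in G$,
\begin{equation}\label{eq:Delta}
\Delta(z):=\frac{|(B+z)\setminus B|}{|B|}=\mathbb E\,(1-\cos2\pi\xi z).
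\end{equation}
The first expression shows that $\Delta(z+z')\le\Delta(z)+\Delta(z')$.

Put $J=\lceil1/\delta\rceil$. If $\|\theta\|>\delta$, then
$|\sum_{j=1}^Je^{2\pi ij\theta}|\le1/(2\delta)\le J/2$. For a spare edge $n$, it
follows from \eqref{eq:stall} and \eqref{eq:Delta} that
\begin{equation}\label{eq:phase}
\mathbb P\bigl(\|\xi/n\|>\delta\bigr)\ \le\ \frac2J\sum_{j=1}^J\Delta(j/n)
\ \le\ 2J\eta\ \le\ \frac{4\eta}\delta .
\end{equation}

Let $\beta=\xi\bmod Q$, and for a hub $r$ let $\alpha_r\in[0,r)$ be the residue of
$\xi$ modulo $r$. If $\|\xi/(qr)\|\le\delta$, then $\xi$ is congruent modulo $qr$ to
an integer of absolute value at most $\delta qr\le wr/2$. That integer is
$\alpha_r+rs$ with $|s|\le w/2+1\le w$, so $(r,\alpha_r)$ fits $\beta$ at $q$.

Say that $r$ \emph{fails} if $(r,\alpha_r)$ does not fit $\beta$. If a fresh hub
fails, more than $N/20$ of its spare edges $n$ have $\|\xi/n\|>\delta$. By
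\eqref{eq:phase} and Markov's inequality, this has probability at most
$80\eta/\delta\le1/(1000h)$. Thus some hub in $H$ fails with probability at most
$1/1000$, and more than $gh/4$ fresh hubs fail with probability at most $4/1000$.

Suppose that neither event occurs. Then at least half of the hubs accept $\beta$, so
$\beta$ is coherent by Lemma~\ref{lem:hubs}(i). Let $f$ be a label. Since
$H\subseteq\cR$, we have $\alpha_r\equiv f\pmod r$ for all $r\in H$, that is,
$\xi\equiv f\pmod D$. For $z$ as in the lemma this gives
$\|\xi z\|\le|f|z\le16w/y=o(1)$. By \eqref{eq:Delta},
$\Delta(z)\le2\cdot\frac5{1000}+o(1)\le\frac1{50}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}\textup{(b)}]
Put $I=\lceil4D/(Xy)\rceil$, and average Lemma~\ref{lem:periods} over $z=u/D$ with
$0\le u<I$. For $i=1,2$ this gives $x_i\in B_i$ such that $x_i+u/D\in B_i$ for all
but at most $I/50$ of these $u$. All the numbers involved lie in $[0,1)$, so this
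holds for the rationals themselves and not only modulo $1$.

Let $I/2\le u<I$. There are more than $I/2$ ways to write $u=u_1+u_2$ with integers
$u_i\ge0$, and at most $I/25$ of them involve an exceptional $u_i$. Hence
$x_1+x_2+u/D\in B_1+B_2\subseteq P(E_0)$. Take $c=x_1+x_2+\lceil I/2\rceil/D$. Since
$D>X^2$, we have $I-1-\lceil I/2\rceil\ge D/(Xy)$, and (b) follows.
\end{proof}

\section{The arithmetic heart: rigidity}\label{sec:rigid}

We now prove Proposition~\ref{prop:rigid}. Put $\nu=\frac12-\eps$. We will use
several times that a nonzero integer of size $X^{O(1)}$ has only
$O(\Lambda/\log y)=o(N)$ prime factors in $U$.

\subsection{Counting words}
A \emph{word} is a function with values in $\Z\cap[-w,w]$, defined on a set of at
least $N/10$ primes of $U$. Families of words are counted with multiplicity.

Given a finite family of words and a set of at most $N/20$ primes already chosen,
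there is a new prime of $U$ at which a proportion at least
\[
\frac1{20(2w+1)}\ \ge\ y^{-\nu}
\]
of the words are defined and take one common value. This follows by averaging, since
each word is defined at $N/20$ or more new primes. We call the passage to this
subfamily a \emph{refinement}.

\begin{lemma}\label{lem:words}
Let $1\le Z\le X^3$. Suppose that for any two members of a finite family of words,
the primes at which they are defined and equal have product at most $Z$. Then the
family has at most $(yZ)^\nu$ members.
\end{lemma}

\begin{proof}
Refine $j=\lfloor\log Z/\log y\rfloor+1=o(N)$ times. As $y^j>Z$, at most one member
survives. So the family had at most $y^{j\nu}\le(yZ)^\nu$ members.
\end{proof}

A reduced fraction $u/d$ with $d\ge1$ has \emph{height} $\max\{|u|,d\}$. Call it
\emph{small} if, for at least $N/2$ primes $q\in U$, there is an integer $s$ with
$|s|\le w$ and $u\equiv ds\pmod q$. Put $Z_0=\exp(y^{1/2+\eps})$.

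\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For $1\le Z\le X^{4/3}$, there are at most $(2yZ^2)^\nu$ small fractions of
height at most $Z$.
\item A small fraction of height at most $Z_0$ is an integer in $[-w,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The values $s$ attach a word to each small fraction. If the words of distinct
fractions $u/d$ and $u'/d'$ agree at $q$, then $q$ divides $ud'-u'd$, which is nonzero
and at most $2Z^2$ in absolute value. Apply Lemma~\ref{lem:words}.

(ii) Some value $s$ occurs at $N/(4w+2)$ or more primes. Their product divides
$u-ds$, and is at least $\exp(y^{1/2+2\eps}/5)>(w+1)Z_0\ge|u-ds|$. So $u=ds$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}\textup{(ii)}]
Suppose that $(r,\alpha)$ fits a coherent $\beta$ with label $f$, and that
$r\nmid f-\alpha$. For at least $(\frac9{10}-\frac14)N\ge N/2$ primes $q\in U$ we have
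$f-\alpha\equiv rs\pmod q$ with $|s|\le w$. So $(f-\alpha)/r$ is a small reduced
fraction of height at most $5wX$. By Lemma~\ref{lem:small}(i), such fractions have at
most $(50yw^2X^2)^\nu\le X^{1-\eps}$ different denominators.
\end{proof}

\subsection{Most fitting points lie on rich lines}
Fix $\beta$. For each prime that accepts $\beta$ choose one fitting point, and let
$\cA\subseteq\Z^2$ be the set of these points. The values $s$ in \eqref{eq:fit} attach
a word to each point of $\cA$.

Distinct points of $\cA$ have distinct first coordinates. A line through two of them
therefore has a unique equation
\begin{equation}\label{eq:line}
d\alpha+ur=f,\qquad d,u,f\in\Z,\quad d\ge1,\quad\gcd(u,d)=1,
\end{equation}
and here $d\le X$, $|u|\le2X$ and $|f|\le6X^2$. Call such a line \emph{rich} if
$d\beta\equiv f\pmod q$ for at least $\frac34N$ primes $q\in U$. If a point on the line
\eqref{eq:line} fits $\beta$ at $q$ with the value $s$, then
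\begin{equation}\label{eq:slope}
d\beta-f\equiv r(ds-u)\pmod q .
\end{equation}

\begin{lemma}\label{lem:lines}
Fewer than $X^{1-\eps}$ points of $\cA$ lie on no rich line.
\end{lemma}

\begin{proof}
Suppose that the set $\cA_0$ of these points has at least $X^{1-\eps}$ elements.
Successive refinements give $\cA_0\supseteq\cA_1\supseteq\cdots$ with
$|\cA_i|\ge y^{-i\nu}|\cA_0|$. We stop at the first $i\ge0$ for which $\cA_i$ lies on
a line.

\emph{The number of refinements.} At each of the first $j$ chosen primes $q$, the
points of $\cA_j$ share a value $s$. So every vector $(v_1,v_2)$ in the group generated
by their differences satisfies $v_2+sv_1\equiv0\pmod q$. The determinant of two such
vectors is divisible by all $j$ primes, and is thus zero or at least $y^j$ in absolute
value. Differences of points have $|v_1|\le X$ and $|v_2|\le2X$, so their determinants
are at most $4X^2$. Hence the process stops with $y^i\le4yX^2$. In particular
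$i=o(N)$, so the refinements were permitted, and
$|\cA_i|\ge X^{1-\eps}(4yX^2)^{-\nu}\ge2$.

Let \eqref{eq:line} be the line containing $\cA_i$. The differences of points of
$\cA_i$ generate a group $\Z v$, where $v=a\cdot(d,-u)$ and $1\le a\le X$. Write
$|v|\le2X$ for the maximum norm of $v$. If $i\ge1$, some difference $v'$ of points of
$\cA_{i-1}$ is not parallel to $v$, and so $y^{i-1}\le|\det(v,v')|\le3X|v|$. Thus
\begin{equation}\label{eq:steps}
y^i\le3yX|v|,
\end{equation}
which is also true if $i=0$.

\emph{The number of points on the line.} The line is not rich, so $d\beta\not\equiv f$
modulo more than $N/4$ primes of $U$. Restrict the words of the points of $\cA_i$ to
those of these primes that do not divide $a$. Each is still defined at
$N/4-N/10-o(N)\ge N/10$ or more primes.

Two distinct points of $\cA_i$ differ by $jv$ with $0<|j|\le2X/|v|$. If their
restricted words both take the value $s$ at $q$, then $q\mid ja(ds-u)$. Here
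$q\nmid a$, and $q\nmid ds-u$ by \eqref{eq:slope}. So $q\mid j$.
Lemma~\ref{lem:words} now gives $|\cA_i|\le(2yX/|v|)^\nu$. Together with
\eqref{eq:steps} this yields
\[
|\cA_0|\ \le\ y^{i\nu}|\cA_i|\ \le\ (6y^2X^2)^\nu\ <\ X^{1-\eps},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}\textup{(i)}]
The fraction $u/d$ belonging to a rich line is small. Indeed, for a point of $\cA$ on
the line, \eqref{eq:slope} gives $u\equiv ds$ modulo at least
$(\frac9{10}-\frac14)N$ primes of $U$. The fraction also determines the rich line,
since two possible values of $f$ are congruent modulo at least $N/2$ primes of $U$
and differ by at most $12X^2$.

If $u/d$ has height in $(Z,2Z]$, then $Z<2X$ and the line contains at most
$2X/Z+1\le4X/Z$ points of $\cA$. Sum over $Z=2^jZ_0$ and use
Lemma~\ref{lem:small}(i). The rich lines whose fractions have height above $Z_0$
contain at most
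\[
\sum_{Z=2^jZ_0,\ j\ge0}\frac{4X}Z\,(8yZ^2)^\nu\ \ll\ X\sqrt y\,Z_0^{-2\eps}
\ =\ o\bigl(Xe^{-\sqrt y}\bigr)
\]
points of $\cA$ in all. Also $X^{1-\eps}=o(Xe^{-\sqrt y})$, because
$\sqrt y=o(\Lambda)$.

So if $|\cA|>Xe^{-\sqrt y}$, Lemma~\ref{lem:lines} shows that some rich line has a
fraction of height at most $Z_0$. By Lemma~\ref{lem:small}(ii) it has $d=1$ and
$|u|\le w$. Then $|f|=|\alpha+ur|\le4wX$, and $\beta$ is coherent with label $f$.
\end{proof}

This completes the proofs of Proposition~\ref{prop:engine} and
Theorem~\ref{thm:rat}.

\section{Natural numbers and other large targets}\label{sec:int}

We prove Theorem~\ref{thm:int}. Let $t\ge1$, $k=\kappa(t)$, $x=n_k$ and
$S=\{n_1,\dots,n_k\}$, so that $0\le\sigma(S)-t<1/x$. Since
\[
\frac12\Bigl(\sum_{p\le\sqrt x}\frac1p\Bigr)^2-\frac12\ \le\ \sigma(S)\ \le\
\frac12\Bigl(\sum_{p\le x}\frac1p\Bigr)^2,
\]
Mertens' theorem gives $\log\log x=\sqrt{2t}+O(1)$. By Landau's estimate
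$k\sim x\log\log x/\log x$, we obtain
\begin{equation}\label{eq:scale}
\frac x{\log x}\asymp\frac{\kappa(t)}{\sqrt t}.
\end{equation}

\subsection{The upper bound}
Put $\rho=t-\sum_{i<k}1/n_i\in(0,1/x]$. If $\rho=1/x$, then $\ell(t)=k$. Otherwise we
claim that some $S'\subseteq S$ leaves a remainder
\[
\rho':=t-\sigma(S')\in[x^{-2},x^{-1}).
\]
If $\rho\ge x^{-2}$, take $S'=S\setminus\{n_k\}$. If $\rho<x^{-2}$, take
$S'=S\setminus\{n_{k-1}\}$, so that $\rho'=\rho+1/n_{k-1}-1/x\ge x^{-2}$. To bound
this from above, let $p$ be the largest odd prime with $2p\le n_{k-1}$. The next prime
is at most $2p-1$, so $x\le4p-2\le2n_{k-1}-2$. Hence
$1/n_{k-1}\le2/(x+2)\le2/x-x^{-2}$, and $\rho'<1/x$. This proves the claim.

The denominator of $\rho'$ is squarefree and at most $b\prod_{p\le x}p\le4^xb$. By
Theorem~\ref{thm:rat},
\[
\ell(\rho')\ \ll\ \lambda(4^xb)+(\log x)^2\ \ll\ \frac x{\log x}+\lambda(b).
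\]
As $\rho'<1/x$, every semiprime in a representation of $\rho'$ exceeds $x$, and so
lies outside $S'$. Thus $\ell(t)\le k+\ell(\rho')$, and \eqref{eq:scale} gives the
upper bounds in Theorem~\ref{thm:int}.

\subsection{The lower bound}
Let $t=m$ be an integer, and let $E$ be a set of semiprimes with $\sigma(E)=m$. Then
\begin{equation}\label{eq:excess}
|E|-k=\sum_{n\in E\setminus S}\Bigl(1-\frac xn\Bigr)
+\sum_{n\in S\setminus E}\Bigl(\frac xn-1\Bigr)-x\bigl(\sigma(S)-m\bigr).
\end{equation}
Every term in the two sums is nonnegative, and $x(\sigma(S)-m)<1$.

Consider a prime $p$ with $\frac25x<p\le\frac9{20}x$, so that $2p\in S$. If
$2p\notin E$, this edge contributes at least $\frac19$ to \eqref{eq:excess}. If
$2p\in E$, then $\res_p(m)=0$ forces a second edge $pq\in E$, with $q\ge3$. That edge
exceeds $\frac65x$ and contributes at least $\frac16$. An edge is counted for at most
two primes $p$, so
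\[
|E|-k\ \ge\ \tfrac1{18}\bigl(\pi(\tfrac9{20}x)-\pi(\tfrac25x)\bigr)-1\ \gg\ \frac x{\log x}
\]
for large $m$. By \eqref{eq:scale}, this proves Theorem~\ref{thm:int}. \qed

\section{The case \texorpdfstring{$\omega\ge3$}{omega>=3}}\label{sec:k}

The lift of \cite{Li1} multiplies the target by new primes, represents the result
without using them, and divides by them again. We choose these primes so that the
lifted target exceeds $\frac12$. The second term of Theorem~\ref{thm:rat} then does
not arise.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $L=\max\{\log b,L_0\}$ with $L_0$ large in terms of $k$, and let $F$ be the
product of the first $k-1$ primes. Apply Lemma~\ref{lem:greedy} to $a/b$, with
$Z=\exp(\sqrt L)$ and $T=\varnothing$. This subtracts $O_k(\sqrt L)$ distinct unit
fractions of the required kind. The remainder $t$ is smaller than each of them and
than $\exp(-\sqrt L)$, and its denominator $b'$ is squarefree and at most $e^{2L}$. We
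may assume that $t>0$.

Choose $k-3$ distinct primes in $(L^5,2L^5]$ that do not divide $b'$, and let $R_0$ be
their product. The number $Y=1/(tR_0)$ is at least $\exp(\frac12\sqrt L)$, and
$\omega(b')\le3L$. So there is a prime $r\in(Y/2,Y]$ not dividing $b'R_0$. Put
$R=R_0r$. Then $tR\in(\frac12,1]$ has denominator $b'$.

Apply Proposition~\ref{prop:engine} to $tR$, with $\gamma=\frac35$, with $2L$ in place
of $L$, and with $T$ the set of the $k-2$ prime factors of $R$. It gives a set $E$ of
$O_k(L/\log L)$ semiprimes coprime to $R$ such that
\[
t=\sum_{n\in E}\frac1{nR}.
\]
Each $nR$ is a product of $k$ distinct primes. Each term is at most $t$, so it differs
from all the terms subtracted earlier.
\end{proof}

\section{Scope and open problems}\label{sec:open}

\subsection{Scope}
For squarefree $b$ and fixed $0<\gamma<\frac23$, the results are as follows.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
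\toprule
$\omega$ & target & least number of terms & status\\
\midrule
$2$ & large integers $m$ & $\kappa(m)(1+\Theta(m^{-1/2}))$ & sharp\\
$2$ & $\exp(-(\log b)^\gamma)\le a/b\le1$ & $O(\lambda(b))$ & sharp for primorials\\
$2$ & $0<a/b\le1$ & $O((\log2b)^{3/2+\eps})$ & not known to be sharp\\
$\ge3$ & $0<a/b\le1$ & $O(\lambda(b))$ & sharp for primorials\\
\bottomrule
\end{tabular}
\end{center}
We prove no matching lower bound when $b$ has few prime factors.

\subsection{The remaining range}
We expect that small numerators behave like the others.

\begin{conjecture}
For all squarefree $b$ and $1\le a\le b$, one has $\ell(a/b)\ll\lambda(b)$.
\end{conjecture}

Our argument does not reach this, even for $a=1$. The loss occurs in
Lemma~\ref{lem:block}. The set of subset sums there may have to grow by a factor
$e^{3y}$, with $y$ slightly larger than $\log X$, and each added edge is only known to
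multiply its size by about $1+w/y$. The proof of Lemma~\ref{lem:lines} needs
$w<\sqrt y$, so we pay about $y^{3/2}$ edges. A smaller exponent would require
rigidity for larger $w$, or a different construction of the block.

\end{document}
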